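\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Ricci-flat nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\m}{\lie{m}}
\newcommand{\gl}{\lie{gl}}
\newcommand{\Sl}{\lie{sl}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\maketitle

\begin{abstract}
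We prove that a nilpotent Lie group has a left-invariant Ricci-flat pseudoriemannian metric whenever a generic element of its Lie algebra has abelian centralizer. The criterion holds in every dimension and requires no grading or special basis. It rests on a property of all nilpotent Lie algebras: the bracket strictly raises the Jacobson--Morozov filtration of a generic inner derivation. As a consequence, Ricci-flat metrics exist on all nilpotent Lie algebras of dimension $n$ and step $\geq n-2$, on those with a faithful nilpotent representation containing a single Jordan block, and on those whose characteristic sequence satisfies a sum-free condition.

We also show that every real two-step nilpotent Lie algebra $\g$ with $\dim\g>4\dim[\g,\g]$ has a Ricci-flat metric.
\end{abstract}

A nonabelian nilpotent Lie group has no left-invariant Riemannian Einstein metric \cite{Milnor}. In indefinite signature such metrics do exist, and the basic problem is to decide which groups carry one. For nonzero scalar curvature, Conti and Rossi \cite{CR} found both the first example and an obstruction: all derivations of the Lie algebra must be traceless. Conti has recently shown that this condition is not sufficient \cite{Conti:without}. On a Lie algebra with a derivation of nonzero trace, for instance a positively graded one, an Einstein metric can therefore only be Ricci-flat.

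For Ricci-flat metrics no obstruction is known, and it is an open question whether \emph{every} nilpotent Lie algebra admits one \cite{CdBR,Conti:weight}. The answer is affirmative for almost abelian nilpotent Lie algebras and filiform Lie algebras of rank two \cite{XiangYan}, for two-step Lie algebras attached to graphs \cite{CdBR} or quivers \cite{Mizoguchi}, and for Lie algebras with large centre (a result of Yan and Deng, see \cite{Conti:weight}). The closest work to ours is \cite{Conti:weight}, where the question is settled in dimension $\leq7$, and in dimension $\leq9$ for nice Lie algebras. There one looks for a grading or a positive filtration whose weights force each of the two terms in the Ricci formula to vanish. Such a structure has to be found case by case, and the search is not always successful.

\smallskip

In this paper we use a filtration that exists on every nilpotent Lie algebra, and we make the two terms cancel. The filtration comes from a regular element $w$, meaning that $\ad w$ has the generic Jordan type. In Section~\ref{sec:ideal} we express the Ricci tensor in terms of the action of $w$ on an ideal of codimension one. In Section~\ref{sec:weights} we prove that the bracket raises the Jacobson--Morozov weights of $\ad w$ by at least one. Its component of weight exactly one is determined by a graded Lie algebra $\gr C$ associated to the centralizer $C$ of $w$ (Theorem~\ref{thm:weights}).

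The main result is Theorem~\ref{thm:main}: \emph{if $\gr C$ is abelian, in particular if $C$ is abelian, then the Lie algebra has a Ricci-flat metric}. The metric is nonflat as soon as $\ad w$ has rank at least two. Most of the Ricci-flat equations are solved by deforming an almost abelian Lie algebra; the linearized operator is the square of the raising operator of an $\Sl(2,\R)$-module. The remaining equations are invisible to this linearization, and we show that they hold automatically because $w$ is regular. Section~\ref{sec:applications} applies the theorem to several classes, among them all filiform and quasi-filiform Lie algebras.

Two-step Lie algebras with many generators and small derived algebra typically have nonabelian centralizers. In the last section we treat them by a second deformation argument, with no genericity assumption (Theorem~\ref{thm:twostep}).

We do not settle the general question. Our results show that a counterexample must have nonabelian $\gr C$ at every regular element, and Example~\ref{ex:heis} shows that in this situation the metrics of Section~\ref{sec:existence} need not suffice.

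Some of the ideas have precedents. Differentiating the Jordan type along a linear space of nilpotent matrices is in the spirit of Gerstenhaber \cite{Gerstenhaber}, and the analogous argument for coadjoint stabilizers is due to Duflo and Vergne \cite{DufloVergne}. Metrics for which the bracket has positive weight form the null cone studied by Hervik \cite{Hervik}. The implicit function theorem was applied to the Ricci tensor of Riemannian nilmanifolds in \cite{ArroyoLafuente}. Lemma~\ref{lemma:onto} adapts a tangent space argument of Cohen and Moshkovitz \cite{CohenMoshkovitz}.

\section{Ideals of codimension one}
\label{sec:ideal}
In this section we fix notation and compute the Ricci tensor of a one-dimensional extension.

Lie algebras are real and finite-dimensional. A metric is a nondegenerate scalar product $\langle\,,\rangle$ on the Lie algebra, identified with the corresponding left-invariant metric. The lower central series is $\g^0=\g$, $\g^{i+1}=[\g,\g^i]$, and the step is the least $s$ with $\g^s=0$. We write $A^*$ for the adjoint of an endomorphism $A$, so that $\langle A,B\rangle=\Tr(AB^*)$.

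Let $\m$ be a vector space and $\B=\Lambda^2\m^*\otimes\m$. The group $\mathrm{GL}(\m)$ acts on $\B$, with infinitesimal action
\[(X\cdot b)(u,v)=Xb(u,v)-b(Xu,v)-b(u,Xv).\]
For $b\in\B$ and $v\in\m$ we put $b(v)=b(v,\cdot)\in\gl(\m)$. If $b$ is a Lie bracket, then $b(v)$ is the inner derivation defined by $v$, and $X$ is a derivation exactly when $X\cdot b=0$.

We use two formulae from \cite[Proposition 2.1 and Theorem 3.8]{CR}. For any metric on a nilpotent Lie algebra,
\begin{equation}
\label{eqn:ricci}
\Ric(u,v)=\tfrac12\langle du^\flat,dv^\flat\rangle-\tfrac12\langle\ad u,\ad v\rangle.
\end{equation}
Moreover, the Ricci operator $\ric_b$ of a nilpotent bracket $b\in\B$ satisfies
\begin{equation}
\label{eqn:moment}
\Tr(X\ric_b)=\tfrac14\langle X\cdot b,b\rangle,\qquad X\in\gl(\m),
\end{equation}
where $\B$ carries the scalar product induced from $\m^*\otimes\m^*\otimes\m$.

\begin{lemma}
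\label{lemma:extension}
Let $\g=\R w\oplus\m$ be a nilpotent Lie algebra, where $\m$ is an ideal with bracket $b$, and let $D=\ad w|_\m$. Take a metric such that $w\perp\m$ and $\langle w,w\rangle=\eta=\pm1$. Then for $u,v\in\m$
\begin{gather*}
\Ric(u,v)=\bigl\langle\bigl(\ric_b+\tfrac\eta2[D,D^*]\bigr)u,v\bigr\rangle,\\
\Ric(w,v)=-\tfrac12\Tr(D^*b(v)),\qquad \Ric(w,w)=-\tfrac12\Tr(D^*D).
\end{gather*}
\end{lemma}
\begin{proof}
Let $\theta$ be the one-form with kernel $\m$ and $\theta(w)=1$, so that $\langle\theta,\theta\rangle=\eta$. Denoting by $d_\m$ the differential of $\m$, we have
\[dw^\flat=0,\qquad du^\flat=d_\m u^\flat-\theta\wedge(D^*u)^\flat,\qquad \ad u=b(u)-\theta\otimes Du.\]
The two sums are orthogonal. Substituting in \eqref{eqn:ricci}, the terms containing $\theta$ contribute
\[\tfrac\eta2\bigl(\langle D^*u,D^*v\rangle-\langle Du,Dv\rangle\bigr)=\tfrac\eta2\langle[D,D^*]u,v\rangle\]
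to $\Ric(u,v)$. The other two formulae follow from $dw^\flat=0$.
\end{proof}

\section{The weight filtration of a regular element}
\label{sec:weights}
This section is purely algebraic, and applies to every nonzero nilpotent Lie algebra $\g$.

We call $w\in\g$ \emph{regular} if $w\notin\g^1$ and, for each $j$, the rank of $(\ad w)^j$ is the maximum of the ranks of $(\ad x)^j$, $x\in\g$. Regular elements form a nonempty Zariski open set, and the operators $\ad w$ have the same Jordan type for all of them.

Fix a regular element $w$ and a hyperplane $\m\supset\g^1$ that does not contain $w$. Then $\m$ is an ideal. As above, we denote its bracket by $b$ and set $D=\ad w|_\m$. If $c_1\geq\dots\geq c_r$ are the sizes of the Jordan blocks of $D$, the Jordan type of $\ad w$ is $(c_1,\dotsc,c_r,1)$. This is the \emph{characteristic sequence} of $\g$ in the sense of \cite{AncocheaGoze}.

\begin{lemma}
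\label{lemma:tangent}
For every $v\in\m$, the endomorphism $b(v)$ belongs to $[D,\gl(\m)]$.
\end{lemma}
\begin{proof}
For small $t$ the element $w+tv$ is regular. Since $\ad(w+tv)$ annihilates $w+tv$ and restricts to $D+tb(v)$ on the complement $\m$, the nilpotent endomorphisms $D+tb(v)$ and $D$ have the same Jordan type. Thus $t\mapsto D+tb(v)$ is a curve in the conjugacy class of $D$. This class is an embedded submanifold, with tangent space $[D,\gl(\m)]$ at $D$.
\end{proof}

Choose a Jordan basis for $D$. On a block $v,Dv,\dotsc,D^{\ell-1}v$, define
\begin{equation}
\label{eqn:H}
H(D^av)=(2a-\ell+1)D^av.
\end{equation}
Then $D$ and $H$ are part of an $\Sl(2,\R)$-triple in $\gl(\m)$, with $[H,D]=2D$. The block is isomorphic to the module $P_{\ell-1}$, where $P_i$ denotes the space of forms of degree $i$ in two variables $x,y$, with $D$ acting as $x\partial_y$.

The spaces $\gl(\m)$ and $\B$ are then $\Sl(2,\R)$-modules as well. For a finite-dimensional module $E$, let $E_j$ be the eigenspace of $H$ with eigenvalue, or \emph{weight}, $j$, and let $E_{\geq j}=\bigoplus_{i\geq j}E_i$. The following facts are immediate from the decomposition of $E$ into copies of the $P_i$:
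\begin{enumerate}[(S1)]
\item the kernel of $D$ is the sum of its weight components and lies in $E_{\geq0}$; its component of weight zero consists of invariant vectors;
\item $D\colon E_j\to E_{j+2}$ is surjective for $j\geq-1$;
\item the image of $D$ is the sum of its weight components, and contains no nonzero submodule.
\end{enumerate}

Let $C$ be the centralizer of $w$ in $\g$. It has an intrinsic filtration
\[C=C_1\supset C_2\supset\cdots,\qquad C_\ell=C\cap(\ad w)^{\ell-1}\g.\]

\begin{theorem}
\label{thm:weights}
Let $w$ be a regular element of a nilpotent Lie algebra. Then:
\begin{enumerate}[(i)]
\item $b\in\B_{\geq1}$;
\item $[C_\ell,C_{\ell'}]\subset C_{\ell+\ell'}$, so that $\gr C=\bigoplus_\ell C_\ell/C_{\ell+1}$ is a graded Lie algebra;
\item $b\in\B_{\geq2}$ if and only if $\gr C$ is abelian.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $D$ is a derivation, $D\cdot b=0$. By (S1),
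\[b=b_0+b_1+\cdots,\qquad b_j\in\B_j,\quad D\cdot b_j=0,\]
and $b_0$ is invariant. Let $I=[D,\gl(\m)]$, which is the image of $D$ in the module $\gl(\m)$. If $v\in\m$ is a weight vector, the $b_j(v)$ are the weight components of $b(v)$. By Lemma~\ref{lemma:tangent}, (S3) and linearity,
\begin{equation}
\label{eqn:inI}
b_j(v)\in I\qquad\text{for all $j$ and all $v\in\m$}.
\end{equation}
The map $v\mapsto b_0(v)$ is equivariant, so its image is a submodule contained in $I$. By (S3), $b_0=0$. This proves (i).

Let $K=\ker D\subset\m$ and $K_i=K\cap\m_i$. Then $K_i$ is spanned by the last vectors of the Jordan blocks of size $i+1$. Hence $C=\R w\oplus K$, with $w$ central in $C$, and $C_\ell=\bigoplus_{i\geq\ell-1}K_i$ for $\ell\geq2$. If $u\in K_{\ell-1}$ and $v\in K_{\ell'-1}$, then $b_j(u,v)$ lies in $K_{\ell+\ell'-2+j}$. Since $b_0=0$, we obtain (ii). We also see that the class of $[u,v]$ in $C_{\ell+\ell'}/C_{\ell+\ell'+1}$ is represented by $b_1(u,v)\in K_{\ell+\ell'-1}$. So $\gr C$ is abelian if and only if $b_1(K,K)=0$.

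It remains to show that $b_1(K,K)=0$ implies $b_1=0$. As $b_1$ has weight one and is annihilated by $D$, there is an equivariant map $\iota\colon P_1\to\B$ with $\iota(x)=b_1$. Fix a Jordan block $P_i\subset\m$ with $i\geq1$, and consider the equivariant map
\[\Theta\colon P_1\otimes P_i\to\gl(\m),\qquad \Theta(l\otimes f)=\iota(l)(f).\]
By \eqref{eqn:inI}, $\Theta(x\otimes P_i)\subset I$. Applying $\Theta$ to the identity
\[y\otimes Df=D(y\otimes f)-x\otimes f,\]
we find that $\Theta(y\otimes DP_i)\subset I$ as well. Now $DP_i=xP_{i-1}$, and the kernel of the multiplication $P_1\otimes P_i\to P_{i+1}$ consists of the elements
\[x\otimes yf-y\otimes xf,\qquad f\in P_{i-1}.\]
So $\Theta$ maps this kernel onto a submodule contained in $I$, which is zero by (S3). In other words,
\begin{equation}
\label{eqn:exchange}
\iota(x)(yf,\cdot)=\iota(y)(xf,\cdot),\qquad f\in P_{i-1}.
\end{equation}
By skew-symmetry, the same relation holds in the second argument.

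Take any two Jordan blocks $P_i,P_j\subset\m$, possibly equal, and the equivariant map
\begin{equation}
\label{eqn:trilinear}
P_1\otimes P_i\otimes P_j\to\m,\qquad l\otimes f\otimes g\mapsto\iota(l)(f,g).
\end{equation}
By \eqref{eqn:exchange}, its value on monomials $l,f,g$ does not change when the letter $l$ is exchanged with a letter of $f$ or with a letter of $g$. These exchanges generate all permutations of the $i+j+1$ letters. Therefore \eqref{eqn:trilinear} factors through the multiplication map onto the irreducible module $P_{i+j+1}$. The induced map sends $x^{i+j+1}$ to $b_1(x^i,x^j)$, which is zero because $x^i$ and $x^j$ are in $K$. Hence \eqref{eqn:trilinear} vanishes for every pair of blocks, and $b_1=0$.
\end{proof}

\section{Existence of Ricci-flat metrics}
\label{sec:existence}
We keep the notation of Section~\ref{sec:weights}. It will be convenient to fix the metric and let the bracket move within its isomorphism class.

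Declare the Jordan blocks of $D$ to be mutually orthogonal, and on a block of size $\ell$ set
\begin{equation}
\label{eqn:metric}
\langle D^av,D^{a'}v\rangle=\pm\delta_{a+a',\ell-1},
\end{equation}
with one sign for each block. Extend the metric to $\R w\oplus\m$ by $w\perp\m$ and $\langle w,w\rangle=\eta=\pm1$. By \eqref{eqn:H} and \eqref{eqn:metric},
\[D^*=D,\qquad H^*=-H.\]
Since $H$ is skew-adjoint, taking adjoints preserves each $\gl(\m)_j$, and
\begin{equation}
\label{eqn:orthogonal}
\langle\B_i,\B_j\rangle=0\qquad\text{unless } i+j=0.
\end{equation}
Independently of the metric, the trace form pairs $\gl(\m)_j$ nondegenerately with $\gl(\m)_{-j}$, and trivially with the other weight spaces.

For $X\in\gl(\m)_{\geq0}$, put
\[D_X=e^XDe^{-X},\qquad b_X=e^X\cdot b.\]
The element $e^X$ preserves each $\gl(\m)_{\geq j}$ and each $\B_{\geq j}$. For $t\in\R$, let $\g_{X,t}$ be the Lie algebra on $\R w\oplus\m$ in which $\m$ is an ideal with bracket $tb_X$ and $w$ acts on $\m$ by $D_X$. When $t\neq0$, the map
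\[w\mapsto w,\qquad v\mapsto t^{-1}e^Xv\quad(v\in\m)\]
is an isomorphism $\g\to\g_{X,t}$.

The first step does not require any hypothesis on the centralizer.

\begin{lemma}
\label{lemma:automatic}
Let $X\in\gl(\m)_{\geq0}$ and $t\neq0$. The Lie algebra $\g_{X,t}$ is Ricci-flat if and only if
\begin{equation}
\label{eqn:reduced}
\tfrac\eta2[D_X,D_X^*]+t^2\ric_{b_X}=0.
\end{equation}
\end{lemma}
\begin{proof}
Write $D'=D_X$ and $b'=tb_X$, so that $\ric_{b'}=t^2\ric_{b_X}$. By Lemma~\ref{lemma:extension}, equation \eqref{eqn:reduced} says that the Ricci tensor vanishes on $\m\times\m$. Assume that it holds. Both $D'$ and $D'^*$ lie in $\gl(\m)_{\geq2}$, so their product is traceless and $\Ric(w,w)=0$.

Let $v\in\m$. Lemma~\ref{lemma:tangent}, transported to $\g_{X,t}$, gives $b'(v)=[Y,D']$ for some $Y\in\gl(\m)$. Both $D'$ and $b'(v)$ are derivations of $b'$, hence
\[0=[Y,D']\cdot b'=-D'\cdot(Y\cdot b').\]
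Thus $e^{-X}\cdot(Y\cdot b')$ is annihilated by $D$, and (S1) gives $Y\cdot b'\in\B_{\geq0}$. On the other hand, $b'\in\B_{\geq1}$ by Theorem~\ref{thm:weights}. By \eqref{eqn:orthogonal}, $\langle Y\cdot b',b'\rangle=0$. Using \eqref{eqn:reduced} and \eqref{eqn:moment}, we obtain
\[\Tr(D'^*b'(v))=\Tr(Y[D',D'^*])=-2\eta\Tr(Y\ric_{b'})=-\tfrac\eta2\langle Y\cdot b',b'\rangle=0.\]
By Lemma~\ref{lemma:extension}, $\Ric(w,v)=0$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\g$ be a nilpotent Lie algebra of dimension $n$. Suppose that $\g$ has a regular element $w$ such that $\gr C$ is abelian; this holds in particular if the centralizer $C$ of $w$ is abelian. Then $\g$ has a Ricci-flat metric.

More precisely, let $\nu$ be the number of odd entries in the characteristic sequence. There is a Ricci-flat metric of every signature $(p,q)$ with $p+q=n$ and $|p-q|\leq\nu$. If $\rk\ad w\geq2$, it can be chosen to be nonflat.
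\end{theorem}
\begin{proof}
Denote by $\Sym_{\geq j}$ the space of self-adjoint elements of $\gl(\m)_{\geq j}$, and for $X\in\Sym_{\geq0}$ and $\tau\in\R$ set
\[\Psi(X,\tau)=\tfrac\eta2[D_X,D_X^*]+\tau\ric_{b_X}.\]
We claim that $\Psi$ takes values in $\Sym_{\geq4}$. Both terms are self-adjoint, and the first is a commutator of elements of $\gl(\m)_{\geq2}$. For the second, Theorem~\ref{thm:weights} gives $b_X\in\B_{\geq2}$. If $Y\in\gl(\m)_{\geq-3}$, then $Y\cdot b_X\in\B_{\geq-1}$, so $\Tr(Y\ric_{b_X})=0$ by \eqref{eqn:moment} and \eqref{eqn:orthogonal}. This means that $\ric_{b_X}\in\gl(\m)_{\geq4}$, proving the claim.

Since $D^*=D$, we have $\Psi(0,0)=0$. The derivative of $D_X$ at $0$ in the direction of a self-adjoint $X$ is $[X,D]$, and that of $D_X^*$ is $[X,D]^*=-[X,D]$. Therefore
\[d\Psi_{(0,0)}(X,0)=\eta\,[D,[D,X]].\]
By (S2), the operator $X\mapsto[D,[D,X]]$ maps $\gl(\m)_{\geq0}$ onto $\gl(\m)_{\geq4}$. It commutes with taking adjoints, so it maps $\Sym_{\geq0}$ onto $\Sym_{\geq4}$. By the implicit function theorem, there is a smooth curve $X(\tau)$ in $\Sym_{\geq0}$ with
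\[X(0)=0,\qquad \Psi(X(\tau),\tau)=0.\]
For small $t\neq0$, the Lie algebra $\g_{X(t^2),t}$ is isomorphic to $\g$, and it is Ricci-flat by Lemma~\ref{lemma:automatic}.

In \eqref{eqn:metric}, a block of even size has neutral signature. A block of odd size contributes $1$ or $-1$ to $p-q$ according to the choice of sign, and so does $\R w$. All these signs are arbitrary, which gives the stated signatures.

Finally, as $t\to0$ the curvature tensor converges to that of the almost abelian Lie algebra $\g_{0,0}$. There the Koszul formula gives
\[\nabla_uv=\eta\langle Du,v\rangle w,\qquad \nabla_uw=-Du,\qquad u,v\in\m,\]
and consequently
\[R(u,v)z=\eta\bigl(\langle Du,z\rangle Dv-\langle Dv,z\rangle Du\bigr),\qquad u,v,z\in\m.\]
This is nonzero for some $z$ whenever $Du$ and $Dv$ are linearly independent. So if $\rk D\geq2$, the metric is nonflat for small $t$.
\end{proof}

\begin{remark}
In $\g_{0,0}$ we have $\langle\ad u,\ad v\rangle=\eta\langle D^2u,v\rangle$ for $u,v\in\m$. Thus, when $D^2\neq0$ and $t$ is small, neither term of \eqref{eqn:ricci} vanishes. The metrics of Theorem~\ref{thm:main} are then different from those given by the gradings and filtrations of \cite{Conti:weight}, for which $\ad\g$ and $d\g^*$ are isotropic.
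\end{remark}

\begin{example}
\label{ex:heis}
Consider the five-dimensional Heisenberg Lie algebra, with brackets $[w,e_1]=[e_2,e_3]=e_4$. The element $w$ is regular, and $\gr C$ is not abelian. The weights of $e_1,\dotsc,e_4$ are $-1,0,0,1$, so $\gl(\m)_{\geq4}=0$ and $[D_X,D_X^*]=0$. On the other hand $\ric_{b_X}\neq0$. Indeed, the second term of \eqref{eqn:ricci} vanishes because $e_4$ is isotropic, whereas $d_\m e^4$ induces a volume form on the nondegenerate plane $e_4^\perp/\R e_4$, so it has nonzero norm. Hence \eqref{eqn:reduced} has no solution with $t\neq0$. This Lie algebra does have a Ricci-flat metric, for instance by Theorem~\ref{thm:twostep} below.
\end{example}

\section{Applications}
\label{sec:applications}
In this section we give conditions that imply the hypothesis of Theorem~\ref{thm:main}. The first only depends on the Jordan type of a generic inner derivation.

\begin{corollary}
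\label{cor:sumfree}
Let $\g$ be a nilpotent Lie algebra with characteristic sequence $(c_1,\dotsc,c_r,1)$. If
\[c_i+c_j\neq c_k\qquad\text{for all } 1\leq i,j,k\leq r \text{ with } i\neq j,\]
then $\g$ has a Ricci-flat metric.
\end{corollary}
\begin{proof}
The Lie algebra $\gr C$ has a homogeneous basis consisting of the class of $w$, which is central, and of one element of degree $c_i$ for each $i$. The bracket of two distinct elements of the second kind has degree $c_i+c_j\geq2$, and there is no basis element of that degree.
\end{proof}

The condition holds, for example, if all the $c_i$ are odd, if $2c_r>c_1$, or if the characteristic sequence is $(c,1,\dotsc,1)$ with $c\geq3$.

\begin{corollary}
\label{cor:classes}
A nilpotent Lie algebra $\g$ of dimension $n$ and step $s$ has a Ricci-flat metric in each of the following cases:
\begin{enumerate}[(a)]
\item some element has a centralizer of dimension $\leq3$;
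\item $s\geq n-2$;
\item $\g$ is a Lie algebra of strictly upper triangular $d\times d$ matrices, and contains a matrix of rank $d-1$;
\item $\g$ has two generators and $\g^1$ is abelian;
\item $\g=\lie f/\lie i$, where $\lie f$ is a free Lie algebra of finite rank and $\lie i\subset\lie f^{\,j+1}$, $j=\lfloor s/2\rfloor$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $\g$ is not abelian. In each case we find a regular element $w$ with abelian centralizer $C$.

(a) Regular elements have centralizers of minimal dimension. Thus $C=\R w\oplus K$, where $w$ is central and $K$ is a nilpotent Lie algebra of dimension $\leq2$, hence abelian.

(b) For $0\leq i\leq s-2$, the elements $x$ with $[x,\g^i]\subset\g^{i+2}$ form a proper subspace of $\g$. If $x$ lies in none of these subspaces, the image of $\ad x$ meets each $\g^{i+1}\setminus\g^{i+2}$, so $\rk\ad x\geq s-1$. The centralizer of $x$ then has dimension at most $n-s+1\leq3$, and (a) applies.

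(c) The matrices of rank $d-1$ form a nonempty Zariski open subset of $\g$, which therefore contains a regular element $w$. This matrix is a single Jordan block, so every matrix commuting with it is a polynomial in $w$.

(d) If $x\notin\R w+\g^1$, then $w$ and $x$ generate $\g$, so they do not commute. Hence $C=\R w\oplus(C\cap\g^1)$, which is abelian.

(e) Lift $w$ and an element of $C$ to elements $\tilde w,\tilde x$ of $\lie f$. The component $w_1$ of $\tilde w$ of degree one is nonzero, and its centralizer in $\lie f$ is $\R w_1$. After subtracting a multiple of $\tilde w$ from $\tilde x$, we can assume that the lowest nonzero component of $\tilde x$, if there is one, does not commute with $w_1$. If that component has degree $i$, then $[\tilde w,\tilde x]\in\lie i$ has a nonzero component of degree $i+1$. The elements of $\lie f^{\,j+1}$ only involve degrees $\geq j+2$, so $i\geq j+1$. Thus $C=\R w\oplus(C\cap\g^j)$, and $[\g^j,\g^j]\subset\g^{2j+1}=0$.
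\end{proof}

When the structure constants are rational in some basis, the simply connected group has a cocompact lattice, and the metrics descend to compact Ricci-flat nilmanifolds.

\begin{remark}
Theorem~\ref{thm:main} also covers the classical Ricci-flat examples, namely nilpotent Lie algebras with an $\ad$-invariant metric. Indeed, Lemma~\ref{lemma:tangent} implies $[\g,C]\subset[w,\g]$. For an invariant metric $[w,\g]=C^\perp$, so $\langle\g,[C,C]\rangle=\langle[\g,C],C\rangle=0$ and $C$ is abelian. This is a special case of \cite{DufloVergne}.
\end{remark}

\begin{example}
The characteristically nilpotent Lie algebras of \cite{Conti:without} have no Einstein metric of nonzero scalar curvature. Each has the form $\R x\oplus\R y\oplus\lie a$, where $\lie a$ is an abelian ideal and $[x,y]\notin[\g,\lie a]$. The centralizer of any $w\notin\lie a$ is therefore contained in $\R w\oplus\lie a$, and it is abelian. By Theorem~\ref{thm:main}, all these Lie algebras have Ricci-flat metrics.
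\end{example}

\section{Two-step Lie algebras with small derived algebra}
\label{sec:twostep}
In this section $\g$ has step two, and we fix a complement $V$ of $\g^1$. We will again deform from a single element $w$, this time using it to cancel the brackets in its centralizer. For this we need $\ad w$ to be surjective onto the relevant part of $\g^1$. This may fail for every $w$, but it can be arranged on a large subspace.

For a subspace $U\subset V$, set
\[\kappa(U)=\codim_VU+\dim[U,U].\]

\begin{lemma}
\label{lemma:onto}
If $U$ minimizes $\kappa$, there exists $w\in U$ such that $[w,U]=[U,U]$.
\end{lemma}
\begin{proof}
Let $T=[U,U]$, and let $\beta$ be the maximum of $\dim[w,U]$ for $w\in U$. Each $\zeta\in T^*$ defines a two-form $\omega_\zeta=\zeta([\cdot,\cdot])$ on $U$. The set
\[\Sigma=\{(w,\zeta)\in U\times T^*\mid \dim[w,U]=\beta,\ w\in\ker\omega_\zeta\}\]
is a vector bundle of rank $\dim T-\beta$ over an open subset of $U$. Let $\pi\colon\Sigma\to T^*$ be the projection. By semicontinuity, there is a point $(w,\zeta)\in\Sigma$ near which the ranks of $d\pi$ and $\omega_\zeta$ are both constant.

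Put $R=\ker\omega_\zeta$. The fibre of $\pi$ over $\zeta$ is open in $R\times\{\zeta\}$, so at our point
\[\rk d\pi=\dim U+\dim T-\beta-\dim R.\]
Every element $\dot\zeta$ in the image of $d\pi$ is the velocity of a curve $\zeta_t$ through $\zeta$ along which $\omega_{\zeta_t}$ has constant rank. Given $r,r'\in R$, extend $r$ to a smooth curve $r_t\in\ker\omega_{\zeta_t}$. Differentiating $\omega_{\zeta_t}(r_t,r')=0$ at $t=0$ gives $\dot\zeta([r,r'])=0$. Thus the image of $d\pi$ annihilates $[R,R]$, and
\[\dim[R,R]\leq\dim T-\rk d\pi=\beta-\codim_UR.\]
It follows that $\kappa(R)\leq\codim_VU+\beta$. Since $\kappa(R)\geq\kappa(U)$, we conclude that $\beta=\dim T$.
\end{proof}

\begin{theorem}
\label{thm:twostep}
Every two-step nilpotent Lie algebra with $\dim\g>4\dim\g^1$ has a Ricci-flat metric.
\end{theorem}
\begin{proof}
Let $k=\dim\g^1$ and $m=\dim V$, so that $m-k\geq2k+1$. Let $U$ minimize $\kappa$, and put $T=[U,U]$. Since $\kappa(U)\leq\kappa(V)=k$, we have $\dim U\geq m-k$.

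By Lemma~\ref{lemma:onto}, there is a nonzero $w\in U$ such that $D=\ad w$ maps $U$ onto $T$. Choose a subspace $A\subset U$ that $D$ maps isomorphically onto $T$, and extend $\R w\oplus A$ to a subspace
\[W=\R w\oplus W'\subset U,\qquad A\subset W',\qquad \dim W=m-k.\]
Then $W'=A\oplus A'$, where $A'=\ker D|_{W'}$. As $\dim W'\geq2k$ and $\dim A\leq k$, we have $\dim A'\geq\dim A$.

Given a basis $\{e_i\}$ of $W$, define a symmetric bilinear map $\Phi\colon S^2W\times S^2W\to S^2T$ by
\[\Phi(h,\tilde h)=\sum h^{ij}\,\tilde h^{ll'}\,[e_i,e_l]\otimes[e_j,e_{l'}].\]
For $u\in S^2W'$ and $h=w\otimes w+\epsilon u$, we find
\begin{equation}
\label{eqn:Phi}
\Phi(h,h)=\epsilon\bigl(2(D\otimes D)u+\epsilon\,\Phi(u,u)\bigr).
\end{equation}
The linear map $D\otimes D\colon S^2W'\to S^2T$ is surjective. Its kernel contains the nondegenerate element
\[u_0=\sum_{i\leq\dim A}a_i\odot a'_i+\sum_{i>\dim A}a'_i\otimes a'_i,\]
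where $\{a_i\}$ and $\{a_i'\}$ are bases of $A$ and $A'$. Applying the implicit function theorem at $(u_0,0)$ to the expression in parentheses in \eqref{eqn:Phi}, we obtain, for small $\epsilon\neq0$, a nondegenerate $h\in S^2W$ with $\Phi(h,h)=0$.

Let $Q$ be a complement of $W$ in $V$, so that $\dim Q=\dim\g^1$. Define a metric on $\g=W\oplus Q\oplus\g^1$ as follows: on $W$ it is the inverse of $h$; the subspaces $Q$ and $\g^1$ are isotropic and dual to each other; and $W$ is orthogonal to both.

Since $\g^1$ is isotropic, $\langle\ad x,\ad y\rangle=0$ for all $x,y\in\g$. Since $\g^1$ is central, every exact two-form vanishes when one argument lies in $\g^1$, so the pairing between $Q$ and $\g^1$ does not contribute to the scalar product of two such forms. Hence
\[\langle d\alpha,d\alpha'\rangle=\tfrac12(\alpha\otimes\alpha')\bigl(\Phi(h,h)\bigr)=0,\qquad\alpha,\alpha'\in\g^*.\]
By \eqref{eqn:ricci}, the metric is Ricci-flat.
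\end{proof}

\end{document}
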